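# Neutralinos from Heavy Chargino Decays in the Complex MSSM: Three-Body Modes and All-Order Resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the decay of the heavier chargino in the MSSM with complex parameters (cMSSM), for heavy scalars and mass differences large compared with $M_W$. Existing one-loop predictions build the total width from two-body modes. Three-body modes with additional $W$, $Z$ or Higgs bosons, or with top quarks, enter at the same order and are logarithmically enhanced. We include all three-body modes and obtain the complete next-to-leading order (NLO) total width for arbitrary mass ratios and phases. For the decays to a neutralino and a $W$ boson we derive the NLO widths and branching ratios. With a veto on hard photons, we also sum their electroweak logarithms to all orders at next-to-leading logarithmic (NLL) accuracy. For chargino masses of 2–8 TeV, the factor describing the loss to radiative modes lowers these branching ratios by 2–13%.

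## 1 Introduction

Chargino decays are a main source of neutralinos at colliders, so their branching ratios (BRs) enter searches for supersymmetry and for its dark matter candidate. As the mass limits rise, spectra far above the electroweak scale become more relevant.

The tree-level widths are given in [1]. Full one-loop results for the two-body modes exist for real parameters [2] and for the cMSSM [3,4], where corrections of about $\pm10\%$ were found for

$$\tilde\chi_2^\pm\to\tilde\chi_j^0W^\pm . \tag{1}$$

Such calculations have since been automated [5]. The CP asymmetry of (1) was obtained in [6].

These results include real photons but not the emission of massive particles, and in [3,4] the total width is the sum of the two-body widths. However, decays such as $\tilde\chi_2^+\to\tilde\chi^0W^+Z$ or $\tilde\chi^0t\bar b$ are of the same order as the loop corrections. Without them the total width and the BRs are incomplete at $\mathcal O(\alpha)$, by terms that grow like $\alpha\ln^2(m_{\tilde\chi_2^\pm}/M_W)$.

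The analogous point for heavy Higgs bosons was made in [7]. Inclusive NLO widths are known for a singlet fermion with massless daughters [8] and for the QCD corrections to $t\to bH^+$ [9]. The general two-loop self-energies of [10] contain NLO total widths implicitly, in terms of two-loop master integrals. Electroweak resummation was developed in [11,12] and applied to heavy bosons and to neutralino annihilation [13]. To our knowledge, neither approach has been applied to electroweak corrections to chargino decays.

We present three results:

- the complete NLO total width, Eq. (17);
- the NLO widths and BRs of the decays (1), Eqs. (18), (23) and (24);
- their NLL resummation, Eq. (29).

We work at leading power in $M_W$ over the masses and mass differences. For light or strongly mixed spectra, such as the benchmark of [4], our results do not replace the numerical one-loop calculations.

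## 2 Renormalization of the cMSSM

We take the sfermions and the second Higgs doublet to be decoupled. The remaining new fields are the Dirac higgsino $\psi$, the bino $\lambda_1$ and the wino $\lambda_2$. They couple to the light doublet $H$ through

$$\mathcal L=-\sum_{a=1,2}\bar\lambda_aH^\dagger\tau_a\mathcal Y_a\psi+\text{h.c.},\qquad \mathcal Y_a=u_aP_L+d_aP_R,\qquad \tau_1=1,\quad\tau_2=\vec\sigma . \tag{2}$$

The fields are rephased so that $M_1,M_2,\mu>0$. At tree level,

$$u_2=\frac{g\sin\beta}{\sqrt2}e^{-i\varphi_2/2},\qquad d_2=\frac{g\cos\beta}{\sqrt2}e^{i\varphi_2/2+i\varphi_\mu},$$

and $u_1,d_1$ follow with $g\to g'$ and $\varphi_2\to\varphi_1$.

Masses and fields are renormalized on-shell. The couplings $u_a,d_a$ are $\overline{\rm MS}$ parameters at the scale $\mu_R$, and their one-loop matching to the MSSM is known [14]. Of the Standard Model (SM) Yukawa couplings we keep only $y_t$. Partial widths are averaged over $\tilde\chi_2^\pm$, and the total width is the same for both charges by CPT. Only real parts of loop functions are therefore needed.

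In the unbroken theory the decay is $F(P)\to F'(p)+\phi(k)$, with masses $M$, $m$ and $0$, where $\phi$ is $H$ or $H^\dagger$. We label these legs $i=0,1,2$ and define

$$r=\frac mM,\quad x=r^2,\quad y=1-x,\quad \ell=\ln x,\quad\Lambda=\ln y,\quad Q=My,\quad L_R=\ln\frac{\mu_R^2}{M^2}.$$

Table 1 lists the channels. As in [4], $\mathcal S_<$ denotes $\mu<M_2$ and $\mathcal S_>$ denotes $\mu>M_2$. For each leg,

$$C_i=g^2\times(\text{SU(2) Casimir})+g'^2\times(\text{hypercharge})^2 .$$

For the components that take part in (1), $C_i=C_i^W+C_i^Z+C_i^\gamma$. We abbreviate $\kappa_Z=g(c_w^2-s_w^2)/(2c_w)$.

| Channel | $N$ | $f$ | Casimirs | Hypercharges² | $C^W/g^2$ | $C^Z$ |
|---|---|---|---|---|---|---|
| (a) $\mathcal S_<$: $\tilde W\to\tilde H$ | 4 | ¼ | 2, ¾, ¾ | 0, ¼, ¼ | 1, ½, ½ | $g^2c_w^2,\ \frac{g^2}{4c_w^2},\ \kappa_Z^2$ |
| (b) $\mathcal S_>$: $\tilde H\to\tilde W$ | 3 | ⅓ | ¾, 2, ¾ | ¼, 0, ¼ | ½, 2, ½ | $\kappa_Z^2,\ 0,\ \kappa_Z^2$ |
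| (c) $\mathcal S_>$: $\tilde H\to\tilde B$ | 1 | 1 | ¾, 0, ¾ | ¼, 0, ¼ | ½, 0, ½ | $\kappa_Z^2,\ 0,\ \kappa_Z^2$ |

*Table 1: $N$ is the multiplicity, and $f$ is the fraction of the channel going to one $\tilde\chi_j^0W$ mode. Channel (a) has two such modes. Channel (c) requires $M_1<\mu$.*

The tree-level width of a channel is

$$\Gamma^0=\Gamma_++\Gamma_-,\qquad\Gamma_\pm=\frac{NMy}{64\pi}|u_a\pm d_a|^2(1\pm r)^2 . \tag{3}$$

Gauge and top corrections to the pseudoscalar part $\Gamma_-$ follow from those to the scalar part $\Gamma_+$ by $r\to-r$. We therefore write $\langle X\rangle=[\Gamma_+X(r)+\Gamma_-X(-r)]/\Gamma^0$. In particular,

$$\langle(1+r)^{-2}\rangle=[1+x+2r\sin2\beta\cos(\varphi_a+\varphi_\mu)]^{-1}.$$

Below, one-loop terms are quoted without their factor $1/16\pi^2$, and $\bar z=1-z$.

## 3 The total decay width

Away from thresholds the decay products are hard. The total width is then a short-distance coefficient of the heavy-particle effective theory [15] and can be computed in the unbroken phase. We set $M=1$, work in $4-2\epsilon$ dimensions, and omit a common factor $c_\epsilon=e^{\epsilon(L_R+\gamma_E)}/\Gamma(1-\epsilon)$.

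### 3.1 Gauge corrections

At this order the corrections are linear in the $C_i$. It suffices to use abelian charges $g_0=g_1+g_2$, with $C_i=g_i^2$.

**Virtual part.** Let $B(p^2,m)=B_0(p^2;0,m)$. In Feynman gauge, the Dirac equation reduces the exchange between legs $i$ and $j$ to $g_ig_j\mathcal V_{ij}$, with

$$\begin{aligned}
\mathcal V_{01}&=2(1+x)J_{01}+2\,\frac{rB(1,1)+B(x,r)}{1+r}+(2-2\epsilon)B_0(0;1,r),\\
\mathcal V_{12}&=2yJ_{12}+2\,\frac{B(1,r)-B(x,r)}{1+r},\\
\mathcal V_{02}&=2yJ_{02}+2r\,\frac{B(1,1)-B(x,1)}{1+r}.
\end{aligned}\tag{4}$$

The scalar triangles are

$$J_{ij}=\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)}{2\epsilon}\int_0^1dz\,[(zp_i+\bar zp_j)^2-i0]^{-1-\epsilon},$$

with $(p_i,p_j)=(P,p)$, $(p,-k)$ and $(P,k)$, respectively. The real parts are

$$\begin{aligned}
\mathcal V_{01}&=\frac{1+x}{y}\Big(\frac{\ell^2}2-\frac\ell\epsilon\Big)+\frac4\epsilon+4-2\ell+\frac{2r\ell}y,\\
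\mathcal V_{12}&=\frac1{\epsilon^2}+\frac{\ell-2\Lambda}\epsilon+2\Lambda^2-2\ell\Lambda-\frac{\ell^2}2-2\mathrm{Li}_2(x)-\frac{7\pi^2}6-2(1-r)(\Lambda-\ell),\\
\mathcal V_{02}&=-\frac1{\epsilon^2}+\frac{2\Lambda}\epsilon-2\Lambda^2-2\mathrm{Li}_2(x)-\frac{\pi^2}6-\frac{2(1-r)\Lambda}r .
\end{aligned}\tag{5}$$

The fermion residues contribute $-C_0(3/\epsilon+4)-C_1(3/\epsilon+4-3\ell)$. The coupling counterterm contributes $-3(C_0+C_1)(1/\epsilon-L_R)$. The virtual correction to the rate is thus

$$\begin{aligned}\mathcal V={}&(C_0+C_1-C_2)\mathcal V_{01}+(C_0-C_1-C_2)\mathcal V_{12}+(C_0-C_1+C_2)\mathcal V_{02}\\&-(C_0+C_1)(6/\epsilon+4-3L_R)+3\ell C_1 .\end{aligned}\tag{6}$$

**Real part.** For a gauge boson of momentum $q$ and polarization $\varepsilon$, the three diagrams combine to

$$\mathcal M=K\,\bar u(p)\big[\varepsilon\cdot\hat p+\tfrac12\not\!\varepsilon\not\!q\big]u(P),\qquad K=\frac{g_1}{p\cdot q}-\frac{g_0}{P\cdot q},\qquad\hat p=p-\frac{p\cdot q}{k\cdot q}k .$$

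The spin-averaged square is $K^2[-\hat p^2(1+r)^2+(2-2\epsilon)(P\cdot q)(p\cdot q)]$.

Let $t=2P\cdot q$ and $\xi=(1-\cos\theta)/2$, where $\theta$ is the angle between $k$ and $q$ in the rest frame of $p+k$. Then

$$w\equiv\frac{k\cdot q}{P\cdot q}=\xi\,\frac{y-t}{1-t},\qquad-\hat p^2=\frac{(1-t)(1-\xi)}\xi,\qquad(P\cdot q)(p\cdot q)=\frac{t^2(1-w)}4 .$$

Relative to the tree-level rate, the emission rate is

$$\begin{aligned}\mathcal R={}&\int_0^y\frac{dt}{t^{1+2\epsilon}}\Big(1-\frac ty\Big)^{1-2\epsilon}(1-t)^\epsilon\int_0^1\frac{d\xi}{[\xi(1-\xi)]^\epsilon}\\&\times\Big[C_2+\frac{C_1w}{1-w}-C_0w\Big]\Big[\frac{4(1-\xi)}{\xi(1-w)}+\frac{2(1-\epsilon)t^2}{(1-t)(1+r)^2}\Big].\end{aligned}\tag{7}$$

In the first term of the last bracket we use

$$\frac1{1-w}\Big[C_2+\frac{C_1w}{1-w}-C_0w\Big]=C_2+\frac{(C_2-C_0)w}{1-w}+\frac{C_1w}{(1-w)^2}.$$

The constant $C_2$ gives beta functions. The other two terms are singular only at $t=0$, where we subtract. The result is

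$$\begin{aligned}\mathcal R={}&y^{-2\epsilon}\Big\{C_2\Big[\frac2{\epsilon^2}+\frac6\epsilon+24-\frac{5\pi^2}3-4j\Big]+(C_2-C_0)\Big(\hat G_1-\frac{2G_1}\epsilon\Big)\\&+C_1\Big(\hat G_2-\frac{2G_2}\epsilon\Big)\Big\}+\frac{\sum_iC_i\nu_i}{(1+r)^2},\end{aligned}\tag{8}$$

where

$$\begin{gathered}
G_1=1+\frac{x\ell}y,\qquad G_2=-1-\frac\ell y,\qquad j=G_1-\mathrm{Li}_2(y),\\
\hat G_1=-8+\frac xy\big[8\mathrm{Li}_2(y)+\ell^2\big],\qquad\hat G_2=8+2\ell-\frac{8\mathrm{Li}_2(y)+\ell^2}y,\\
\nu_0=-\frac{1+5x}2-\frac{x(2+x)\ell}y,\qquad\nu_1=-\frac{5+x}2-\frac{(1+2x)\ell}y,\qquad\nu_2=1+x+\frac{2x\ell}y .
\end{gathered}$$

The poles of $c_\epsilon\mathcal R$ are those of

$$\Big(\frac{\mu_R^2}{Q^2}\Big)^\epsilon\Big[\frac{2C_2}{\epsilon^2}+\frac{2G}\epsilon\Big],\qquad G=3C_2+(C_0-C_2)G_1-C_1G_2 . \tag{9}$$

They cancel against (6). With $\Phi=\ell\Lambda+2\mathrm{Li}_2(y)$ we find $\mathcal V+\mathcal R=\sum_iC_i\delta_i$, where

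$$\begin{aligned}
\delta_0&=3L_R+8-2\pi^2+\Big(2-\frac{4x}y\Big)\Phi-\Big(4+\frac{2y}r\Big)\Lambda+\frac{2rx\ell}y+\frac{\nu_0}{(1+r)^2},\\
\delta_1&=3L_R+8+2\pi^2-\Big(2+\frac4y\Big)\Phi-\Big(4-\frac{2y}r\Big)\Lambda+\Big(1+2r+\frac{2r}y\Big)\ell+\frac{\nu_1}{(1+r)^2},\\
\delta_2&=8-\frac{2\pi^2}3+\frac{2(1+x)}y\Phi-\frac{2(1+r)^2}r\Lambda-\frac{2(2+r)x\ell}y+\frac{\nu_2}{(1+r)^2}.
\end{aligned}\tag{10}$$

The limit $r\to0$ provides two checks:

- $\delta_1+\delta_2\to3L_R+29/2$, as found in [8].
- $\delta_0+\delta_1\to6L_R+13-4\pi^2/3$. Converting to a pole-mass Yukawa coupling gives $5-4\pi^2/3$, the massless limit of [9].

### 3.2 Top-Yukawa corrections

The virtual top loop is scaleless. The real contribution is an integral over the squared mass $z$ of the quark pair:

$$\mathcal R_t=3y_t^2(1+2\epsilon)\int_0^{(1-|r|)^2}\frac{dz}{z^{1+\epsilon}}\,\frac{\sqrt{(1+x-z)^2-4x}}y\Big[1-\frac z{(1+r)^2}\Big]=3y_t^2\Big(\delta_t-\frac1\epsilon\Big),$$

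$$\delta_t=-3+2\Lambda+\frac{x\ell}y-\frac{\nu_2}{2(1+r)^2}. \tag{11}$$

The counterterm adds $3y_t^2(1/\epsilon-L_R)$. At $r=0$ we obtain $\delta_t=-7/2$, in agreement with [8].

### 3.3 Gaugino–higgsino corrections

These terms are infrared finite, and all loop functions here are $\overline{\rm MS}$ subtracted.

There is one vertex diagram for each internal gaugino $b$. With $\bar{\mathcal Y}=\gamma^0\mathcal Y^\dagger\gamma^0$, its numerator is

$$\bar{\mathcal Y}_b(\not\!p+\not\!q+M_b)\bar{\mathcal Y}_b(\not\!P+\not\!q+\mu)\mathcal Y_a ,$$

where now $p^2=\mu^2$, $P^2=M_a^2$ and $(P-p)^2=0$. The group factor follows from $\tau_b\tau_a\tau_b=c_{ab}\tau_a$, which gives $c_{11}=c_{21}=1$, $c_{12}=3$ and $c_{22}=-1$. Define

$$\int\frac{d^4q}{i\pi^2}\frac{\{1,\ q^\alpha\}}{q^2[(q+p)^2-M_b^2][(q+P)^2-\mu^2]}=\{I_0,\ I_1p^\alpha+I_2P^\alpha\}.$$

The Dirac equation then gives

$$\begin{aligned}\delta u_a=-\sum_bc_{ab}\Big\{&u_bd_b\big[d_a^*\big(B(M_a^2,\mu)+M_b^2I_0-\mu^2I_2\big)+u_a^*M_a\mu(I_0+I_1+2I_2)\big]\\&+M_b\big[d_a^*\mu(u_b^2I_0+d_b^2I_1)+u_a^*u_b^2M_a(I_0+I_2)\big]\Big\}.\end{aligned}\tag{12}$$

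Write an inverse fermion propagator as $\not\!p(1+\Sigma_LP_L+\Sigma_RP_R)-m+\Sigma_SP_L+\Sigma_S^*P_R$. With $n_1=1$, $n_2=3$ and $\tilde B(p^2,m)=-B_1(p^2;m,0)$, the self-energies are

$$\begin{aligned}
\psi:&\quad\Sigma_L=\sum_bn_b|u_b|^2\tilde B(p^2,M_b),\quad\Sigma_R=\Sigma_L|_{u\to d},\quad\Sigma_S=\sum_bn_bM_bu_bd_b^*B(p^2,M_b),\\
\lambda_a:&\quad\Sigma_L=\Sigma_R=2(|u_a|^2+|d_a|^2)\tilde B(p^2,\mu),\quad\Sigma_S=4\mu\,u_ad_a^*B(p^2,\mu).
\end{aligned}$$

The on-shell field factors are

$$\delta Z_L=-\Sigma_L-m^2(\Sigma_L'+\Sigma_R')-2m\,\mathrm{Re}\,\Sigma_S'+\frac im\,\mathrm{Im}\,\Sigma_S, \tag{13}$$

$$\delta Z_H=-\sum_bn_b\Big\{(|u_b|^2+|d_b|^2)\big[B_0-(\mu^2+M_b^2)B_0'\big]-4\mu M_b\,\mathrm{Re}(u_bd_b^*)B_0'\Big\}. \tag{14}$$

Primes denote $\partial/\partial p^2$, and in (14) the argument of $B_0$ is $(0;\mu,M_b)$.

Set $\Delta u_a=\delta u_a+\frac12u_a(\delta Z_L^\psi+\delta Z_L^{\lambda_a}+\delta Z_H)$, and define $\Delta d_a$ by $u\leftrightarrow d$. The correction to the rate is

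$$\delta_Y=\frac2{\Gamma^0}\sum_\pm\Gamma_\pm\,\mathrm{Re}\,\frac{\Delta u_a\pm\Delta d_a}{u_a\pm d_a}. \tag{15}$$

Its $\mu_R$ dependence reproduces the Yukawa terms of the known beta functions [16].

Real corrections of this type exist only in $\mathcal S_<$. They are $\tilde W\to\tilde BHH^\dagger$ for $M_2>M_1$, and $\tilde W\to\tilde B\psi\bar\psi$ for $M_2>M_1+2\mu$. The isospin sum cancels the spin average, so

$$\Gamma_{\tilde B}=\frac1{2M}\int d\Phi_3\sum_{\rm spins}\big(|\mathcal M_H|^2+|\mathcal M_\psi|^2\big), \tag{16}$$

$$\mathcal M_H=\bar u(p_B)\Big[\frac{\mathcal Y_1(\not\!p_B+\not\!k_1+\mu)\bar{\mathcal Y}_2}{(p_B+k_1)^2-\mu^2+i0}+\frac{\bar{\mathcal Y}_1(\not\!p_B+\not\!k_2+\mu)\mathcal Y_2}{(p_B+k_2)^2-\mu^2+i0}\Big]u(P),$$

$$\mathcal M_\psi=\frac{\bar u(p_1)\bar{\mathcal Y}_2u(P)\ \bar u(p_B)\mathcal Y_1v(p_2)}{(P-p_1)^2}-\frac{\bar u(p_1)\bar{\mathcal Y}_1v(p_B)\ \bar v(P)\mathcal Y_2v(p_2)}{(P-p_2)^2}.$$

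For $M_1<\mu<M_2$ the higgsino can be resonant, and the on-shell cascade is already counted in $\Gamma^0$. The cutting rules for the self-energy then give $\mathrm{Re}\,(s-\mu^2+i0)^{-2}$ for the squared propagators. The interference term keeps its $i0$ prescriptions. The integral (16) is finite, of relative order $g'^2/16\pi^2$, and independent of $M_W$.

The Higgs self-coupling does not contribute at this order. The complete NLO total width is therefore

$$\boxed{\ \Gamma_{\rm tot}=\sum_{\rm channels}\Gamma^0(1+\delta)+\Gamma_{\tilde B},\qquad16\pi^2\delta=\Big\langle\sum_iC_i\delta_i+3y_t^2(\delta_t-L_R)\Big\rangle+\delta_Y\ } \tag{17}$$

## 4 Decays to a neutralino and a $W$ boson

### 4.1 NLO widths and branching ratios

Electroweak masses add soft and collinear regions with $k_T\sim M_W$, which were scaleless in Section 3. We treat them in the light-cone gauge $\bar n\cdot A=0$. There the canonical field of $W_L^+$ is the Goldstone field. The direct $FF'W$ vertex is suppressed by $M_W/Q$.

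Let $\mathcal P$ be the contribution of these regions to the emission probability. Their virtual contribution is $-\mathcal P$:

- In the collinear region this is the normalization of the light-front wave function [17].
- In the soft region it follows by closing the energy contour on the gauge boson pole. The remaining term is a phase.

Soft exchange does not mix the decay modes. The hard vertex is an invariant tensor, and on it $\sum_{A=1,2}T_i^AT_j^A=\mathbf T_i\cdot\mathbf T_j-T_i^3T_j^3$ acts diagonally. This gives the $C^W$ of Table 1. The low-scale terms therefore cancel in $\Gamma_{\rm tot}$, which confirms the starting point of Section 3.

In the photon-inclusive width considered in [3,4], only the photon part of $\mathcal P$ cancels, and only the photon part of $\mathcal R$ is present. Since $\mathcal R$ is linear in the $C_i$,

$$\Gamma(\tilde\chi_2^\pm\to\tilde\chi_j^0W^\pm)=f\,\Gamma^0(1+\delta-\rho), \tag{18}$$

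$$16\pi^2\rho=c_\epsilon\big\langle\mathcal R(C^W)+\mathcal R(C^Z)+\mathcal R_t\big\rangle+\mathcal P_{\rm soft}+\mathcal P_{\rm coll},$$

where photons are excluded from $\mathcal P$. The contribution of each boson $V=W,Z$ is independent of $\mu_R$, so we evaluate it at $\mu_R=M_V$. Let $L_V=\ln(Q^2/M_V^2)$.

**Soft region.** Let $m_T^2=k_T^2+M_V^2$, let $\eta$ be the rapidity along the $W$ direction, and set $\eta'=\eta-\ell/2$. The eikonal probability is $E(\eta)\,d\eta\,dk_T^2/m_T^2$, with

$$\begin{aligned}E={}&-\frac{C_0}{\cosh^2\eta}-\frac{C_1}{\cosh^2\eta'}+\frac{(C_0+C_1-C_2)\cosh(\eta'-\eta)}{\cosh\eta\,\cosh\eta'}\\&+\frac{(C_0-C_1+C_2)e^\eta}{\cosh\eta}-\frac{(C_0-C_1-C_2)e^{\eta'}}{\cosh\eta'}.\end{aligned}$$

We integrate up to unit momentum fraction, that is, over $\eta<\ln(Q/m_T)$. This gives $2C_2\ln(Q^2/m_T^2)-2(G-2C_2)$. The $k_T$ integral in $2-2\epsilon$ dimensions then yields, for each $V$,

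$$\mathcal P_{\rm soft}=C_2\Big(-\frac2{\epsilon^2}+\frac{2L_V}\epsilon+\frac{\pi^2}6\Big)-\frac{2(G-2C_2)}\epsilon . \tag{19}$$

**Collinear region.** For $W_L\to1(z)+2(\bar z)$,

$$d\mathcal P=\frac{z\bar z\,|\mathcal A|^2\,dz\,dk_T^2}{(k_T^2+\Delta)^2},\qquad\Delta=\bar zm_1^2+zm_2^2-z\bar zM_W^2 . \tag{20}$$

Eliminating the non-dynamical gauge field gives $A_\alpha=A_{T\alpha}+M_V\bar n_\alpha(\bar n\cdot\partial)^{-1}\phi$. Inserting this into the cubic SM vertices gives the amplitudes of Table 2. Such splitting amplitudes, including the "ultra-collinear" ones that do not vanish at $k_T=0$, were derived in [18].

| Daughters $1,2$ | $\lvert\mathcal A\rvert^2$ |
|---|---|
| $W_Th,\ W_TZ_L,\ Z_TW_L,\ \gamma W_L$ | $4\kappa^2k_T^2/z^2$, with $\kappa=g/2,\ g/2,\ \kappa_Z,\ e$ |
| $W_Lh$ | $g^2\,[M_h^2+2M_W^2(1-z\bar z)/z]^2/(4M_W^2)$ |
| $W_LZ_L$ | $g^2M_W^2\,[(z-\bar z)(2+z\bar z)-z(1+z)s_w^2/c_w^2]^2/(2z\bar z)^2$ |
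| $W_TZ_T$ | $2g^2M_W^2(1-2c_w^2\bar z)^2/c_w^2$ |
| $W_T\gamma$ | $8e^2M_W^2\bar z^2$ |
| $t\bar b$ | $3y_t^2k_T^2/(z\bar z)+3g^2\bar z(m_t^2-2zM_W^2)^2/(2zM_W^2)$ |
| nine light doublets | $18g^2M_W^2z\bar z$ |

*Table 2: Splitting amplitudes of $W_L$, summed over helicities and colors.*

For a soft vector boson, the transverse and longitudinal terms add up to $4\kappa^2\,dz\,dk_T^2/(z\,m_T^2)$. This limit is already contained in (19), so we subtract it. The $k_T$ integrals are

$$\int\frac{k_T^2\,dk_T^2}{(k_T^2+\Delta)^2}=\frac1\epsilon+\ln\frac{\mu_R^2}\Delta-1,\qquad\int\frac{dk_T^2}{(k_T^2+\Delta)^2}=\frac1\Delta .$$

For the light fermions $\Delta<0$, and we keep the real part, as in the on-shell renormalization of the $W$ field. With $x_t=m_t^2/M_W^2$ we obtain

$$\mathcal P_{\rm coll}=\sum_VC_2^V\Big(4-\frac4\epsilon\Big)+3y_t^2\Big(\frac1\epsilon+\ln\frac{\mu_R^2}{m_t^2}+\frac12\Big)+g^2c_0, \tag{21}$$

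$$\begin{aligned}g^2c_0=\int_0^1dz\Big\{&-4\!\!\sum_{W_Th,\,W_TZ_L,\,Z_TW_L}\!\!\kappa^2\,\frac{\bar z}z\ln\frac\Delta{m_1^2}+\!\!\sum_{W_Lh,\,W_LZ_L,\,W_TZ_T}\!\!\frac{z\bar z|\mathcal A|^2}\Delta-\frac{2g^2}z-\frac{4\kappa_Z^2}{\bar z}\\&+\frac{3g^2}2\Big[\frac{z\bar z(4z-3x_t)}{x_t-z}-x_t\ln\Big(1-\frac z{x_t}\Big)\Big]\Big\}-3g^2 .\end{aligned}\tag{22}$$

The constant $c_0$ depends only on SM mass ratios. As a check, the same method applied to a massless scalar gives the virtual constant $C_2(7/2-5\pi^2/6)$ of [11].

All poles cancel in $\rho$, and we find

$$\boxed{\begin{aligned}16\pi^2\rho={}&\sum_{V=W,Z}\Big\{C_2^V\Big[L_V^2+28-\frac{5\pi^2}3-4j\Big]-2G^VL_V+(C_2^V-C_0^V)\hat G_1+C_1^V\hat G_2\\&+\langle(1+r)^{-2}\rangle\sum_iC_i^V\nu_i\Big\}+3y_t^2\Big[\ln\frac{M^2}{m_t^2}+\frac12+\langle\delta_t\rangle\Big]+g^2c_0\end{aligned}} \tag{23}$$

Here $G^V$ is the function $G$ of (9) evaluated with $C^V$.

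The BR is the ratio of (18) and (17). In $\mathcal S_<$ the hard correction $\delta$ cancels. For each higgsino-like neutralino,

$$\mathrm{BR}(\tilde\chi_2^\pm\to\tilde\chi_j^0W^\pm)=\frac14\Big(1-\rho-\frac{\Gamma_{\tilde B}}{\Gamma^0}\Big). \tag{24}$$

Normalizing to the two-body modes alone would replace $\rho$ by $\rho-\bar\rho$, where $\bar\rho$ is the corresponding average over the $W$, $Z$ and $h$ modes. The top-Yukawa logarithm and most of the double logarithm would then be lost.

### 4.2 Resummation

We now require the energy of all additional radiation in the chargino rest frame to be below $\omega<M_W/2$. We also assume that $\ell$ is not a large logarithm. Let $L=L_W$.

At one loop the veto removes photons with $z>2\omega/Q$. Adding (7) and (20) for $C^\gamma=(e^2,0,e^2)$ gives the spectrum

$$4e^2\,\frac{\bar z}z\,\big[L-2+2\ln\bar z-\ln(1-yz)\big].$$

The second term of (7) and the $W_T\gamma$ splitting add finite constants. The probability removed by the veto is

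$$16\pi^2\rho_\gamma=e^2\Big\{4(L-2)\Big(\ln\frac Q{2\omega}-1\Big)+\frac{28-4\pi^2}3-4j+\langle(1+r)^{-2}\rangle(\nu_0+\nu_2)\Big\}. \tag{25}$$

The vetoed width factorizes into a hard function, a matching factor at $M_W$, and a QED soft function $S$ [11,12]. We use two published all-order properties:

- The hard anomalous dimension, including massive legs, is linear in $\ln(Q^2/\bar\mu^2)$. Its coefficient is the cusp anomalous dimension [19].
- The logarithm of the matching factor is linear in $\ln Q$ [11,12].

NLL accuracy then requires two-loop running, the two-loop cusp term, and the one-loop coefficients found above.

**Hard function.** The poles in (9) and (11) give

$$16\pi^2\frac{d\ln\mathcal H}{d\ln\bar\mu^2}=2\tilde C_2\ln\frac{Q^2}{\bar\mu^2}-2G+3y_t^2 . \tag{26}$$

With the two-loop SM cusp coefficients [12],

$$\tilde C_2=\frac34g^2\Big[1+\frac{g^2}{16\pi^2}\Big(\frac{70}9-\frac{2\pi^2}3\Big)\Big]+\frac14g'^2\Big[1-\frac{104}9\,\frac{g'^2}{16\pi^2}\Big].$$

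**Matching.** At $\bar\mu=M_W$ the only large logarithm left by (19) comes from the $Z$ boson. It contributes $2\kappa_Z^2L\ln(M_Z^2/M_W^2)$ to the rate.

**Soft photons.** The soft-photon factor [20] for one charge at rest and one fast charge is

$$\frac\alpha{4\pi}\big[(l_+^2-2l_+)-(l_-^2+2l_-)\big]+\text{const},\qquad l_\pm=\ln\frac{\mu_\pm^2}{\bar\mu^2},\quad\mu_+=2\omega,\quad\mu_-=\frac{2\omega M_W}Q .$$

The two terms come from wide-angle and from collinear-soft photons. Their energies add, so their contributions multiply in Laplace space. Evolving each from its own scale and inverting the transform gives

$$\ln S=\sum_\pm\int_{\mu_\pm^2}^{M_W^2}\frac{d\bar\mu^2}{\bar\mu^2}\frac\alpha{2\pi}\Big[1\pm\Big(1+K_e\frac\alpha{4\pi}\Big)\ln\frac{\bar\mu^2}{\mu_\pm^2}\Big]-\gamma_E\eta_\gamma-\ln\Gamma(1+\eta_\gamma). \tag{27}$$

Here $\eta_\gamma=\int_{\mu_-^2}^{\mu_+^2}(d\bar\mu^2/\bar\mu^2)\,\alpha/\pi$, and $K_e=-\frac{20}9\sum_fN_ce_f^2$ runs over the active fermions.

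Combining the three factors,

$$\ln U=-\int_{M_W^2}^{Q^2}\frac{d\bar\mu^2}{\bar\mu^2}\,\frac{2\tilde C_2\ln(Q^2/\bar\mu^2)-2G+3y_t^2}{16\pi^2}+\frac{2\kappa_Z^2L}{16\pi^2}\ln\frac{M_Z^2}{M_W^2}+\ln S . \tag{28}$$

The width at NLO+NLL accuracy, with $\mu_R=Q$, is

$$\boxed{\ \Gamma(\omega)=f\,\Gamma^0\,U\,\big[1+\delta-\rho-\rho_\gamma-U^{(1)}\big]\ } \tag{29}$$

where $U^{(1)}$ is the first-order term of $U$:

$$16\pi^2U^{(1)}=-C_2L^2+\Big(2G-3y_t^2+2\kappa_Z^2\ln\frac{M_Z^2}{M_W^2}\Big)L+e^2\Big[2(L-2)\ln\frac{4\omega^2}{M_W^2}-L^2+2L\Big].$$

Inserting (23) and (25), with $G^\gamma=3e^2$, shows that $L$ and $\ln\omega$ cancel in the bracket of (29), as they must. The resummed BR is $\Gamma(\omega)/\Gamma_{\rm tot}$.

The factor $U$ is the same for both chargino charges and for the scalar and pseudoscalar couplings. The one-loop CP asymmetry [6] therefore receives no Sudakov correction.

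## 5 Numerical results

The following values were obtained by evaluating the formulas by hand. We use $M_W=80.37$ GeV, $M_Z=91.19$ GeV, $M_h=125.2$ GeV, $m_t=172.6$ GeV and $c_w=M_W/M_Z$. The couplings are fixed at the illustrative values $g^2=0.41$ and $y_t^2=0.75$.

In (22), the contributions of the transverse splittings, $W_Lh$, $W_LZ_L$, $W_TZ_T$, $t\bar b$ and the light fermions are, in this order,

$$c_0=0.035-0.828-2.240+0.071+0.092-3=-5.87 .$$

Table 3 shows the corrections to the total width. The gauge and top terms amount to between $-6\%$ and $+2\%$. The term $\delta_Y$, which depends on all three masses and on the phases, must be added to them.

| $r$ | $\delta_0$ | $\delta_1$ | $\delta_2$ | $\delta_t$ | (a) | (b) | (c) |
|---|---|---|---|---|---|---|---|
| $+1/2$ | −8.65 | 6.20 | 14.32 | −4.11 | −6.0% | −1.4% | −4.6% |
| $-1/2$ | −9.76 | 14.92 | 11.67 | −4.69 | −6.1% | +1.5% | −6.3% |

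*Table 3: Coefficients for $m=M/2$ and $\mu_R=M$, and the gauge plus top part of $\delta$ in each channel. The two rows refer to $\Gamma_+$ and $\Gamma_-$.*

Table 4 shows the loss factors. For $M=8$ TeV and $M_1>M_2$, the BR of a wino-like chargino into each $\tilde\chi_j^0W$ mode falls from 25% to 22.5%.

| $M$ | $\rho$ (a) | $\rho$ (b) | $\rho$ (c) | $\rho_\gamma$ |
|---|---|---|---|---|
| 2 TeV | 2.2% | 3.3% | 2.2% | 2.2% |
| 4 TeV | 5.7% | 8.1% | 5.6% | 3.9% |
| 8 TeV | 9.8% | 13.4% | 9.7% | 6.1% |

*Table 4: Loss factors for $m=M/2$, $\cos(\varphi_a+\varphi_\mu)=0$ and $\omega=20$ GeV.*

The terms beyond one loop that are summed in (29) are of order $(\rho+\rho_\gamma)^2/2$, which is 1–2% at 8 TeV.

The results have the following limitations:

- Tree-level power corrections can be restored by using the exact tree widths. Terms of order $\alpha M_W/Q$ are neglected and may reach several per mille at 2 TeV.
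- The resummation applies to the vetoed width. The photon-inclusive width (18) is an NLO result.
- As in [3,4], the chargino is treated as an on-shell external state, so interference with its production process is not included.

In summary, we have completed the NLO total width of a heavy chargino by including its three-body modes. We have obtained the NLO branching ratios into a neutralino and a $W$ boson, and have resummed their logarithms at NLL accuracy. For multi-TeV charginos, the effect missed by a two-body normalization is comparable to the one-loop corrections to the widths themselves.
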